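\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1.}}

\begin{document}

\title[Inner distance and boundaries of infinite length]
{Inner distance in planar domains\\ with boundary of infinite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
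We bound the inner distance in a bounded planar domain by the total length of the non-degenerate boundary components minus half of the perimeter, and prove a similar estimate for unbounded domains. The bounds are sharp. They hold whenever the rest of the boundary is covered by countably many closed sets of finite variation, a condition that allows Hausdorff dimension two. This strengthens the conclusion and weakens the hypothesis of a theorem of Lu\v{c}i\'c, Pasqualetto and Rajala. We also answer their question on boundaries of $\sigma$-finite length: the estimates are true for $\sigma$-finite packing measure, and false for $\sigma$-finite Hausdorff measure.
\end{abstract}

\maketitle

\section{Introduction}

The inner distance between two points of a domain $\Omega\subset\R^2$ is
\[
d_\Omega(x,y):=\inf\{\ell(\gamma)\,:\,\gamma\subset\Omega\text{ is a curve from }x\text{ to }y\}.
\]
We look for upper bounds on $d_\Omega$ in terms of the boundary. Throughout, $E$ is the union of those components of $\partial\Omega$ that contain more than one point.

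Hakobyan and Herron \cite{HH} showed that a totally disconnected compact set of dimension one may have a non-quasiconvex complement. Kalmykov, Kovalev and Rajala \cite{KKR} proved that $d_\Omega(x,y)\le|x-y|+\frac\pi2\H^1(\partial\Omega)$, and deduced that closed totally disconnected sets of finite length do not affect the inner distance. Lu\v{c}i\'c, Pasqualetto and Rajala \cite[Theorem 1.1]{LPR} then proved that if $\H^1(\partial\Omega)<\infty$, then
\begin{equation}\label{eq:LPR}
d_\Omega(x,y)\le|x-y|+\H^1(E),\qquad\text{and}\qquad d_\Omega(x,y)\le\H^1(E)\ \text{ if $\Omega$ is bounded.}
\end{equation}
They left open whether it suffices that $\partial\Omega$ have $\sigma$-finite length.

We lower both right-hand sides in \eqref{eq:LPR} and remove the requirement that $\H^1(\partial\Omega)$ be finite. For a Borel set $A\subset\R^2$ let
\[
V_1(A):=\int_\R\#\big(A\cap(\R\times\{t\})\big)\,dt,\qquad
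V_2(A):=\int_\R\#\big(A\cap(\{t\}\times\R)\big)\,dt,
\]
and $V:=V_1+V_2$. We say that a closed set $F$ has \emph{finite variation} if $V(\Phi(F))<\infty$ for some bi-Lipschitz homeomorphism $\Phi$ of $\R^2$. Closed sets of finite length have this property. We write $P$ for the perimeter in the sense of De Giorgi, and $\Q$ for the family of components of $\R^2\setminus\Omega$. For $Q\in\Q$ we set
\[
\lambda(Q):=\H^1(\partial Q)-\tfrac12P(Q).
\]
Thus a slit is charged its length, and a Jordan hole only half the length of its boundary.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a domain with $\H^1(E)<\infty$. Assume that $\partial\Omega\setminus E$ can be covered by countably many closed sets of finite variation. Then $P(\Omega)\le\H^1(E)$, and for all $x,y\in\Omega$
\begin{equation}\label{eq:unbdd}
d_\Omega(x,y)\le|x-y|+\H^1(E)-\tfrac12P(\Omega).
\end{equation}
If $\Omega$ is bounded, then
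\begin{equation}\label{eq:bdd}
d_\Omega(x,y)\le\H^1(E)-\tfrac12P(\Omega)\le\H^1(E)-\diam(\Omega).
\end{equation}
Moreover, whether or not $\Omega$ is bounded, every rectifiable curve $\gamma\subset\R^2$ from $x$ to $y$ satisfies
\begin{equation}\label{eq:local}
d_\Omega(x,y)\le\ell(\gamma)+\sum_{Q\in\Q,\ Q\cap\gamma\ne\emptyset}\lambda(Q).
\end{equation}
\end{theorem}

The covering assumption holds if $\H^1(\partial\Omega)<\infty$, and \eqref{eq:bdd} is then strictly stronger than \eqref{eq:LPR} for every bounded domain. It also holds in each of the following cases.
\begin{itemize}
\item[a)] $\partial\Omega$ has $\sigma$-finite one-dimensional packing measure. Indeed, it is then covered by countably many sets of finite packing premeasure. Their closures have the same premeasure, and hence finite length \cite[Chapter 5]{Mattila}.
\item[b)] $\partial\Omega$ has $\sigma$-finite length and its rectifiable part has finite length. By the Besicovitch projection theorem \cite[Theorem 18.1]{Mattila}, the purely unrectifiable part has null projections in two directions, so a linear $\Phi$ can be used.
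\item[c)] $\partial\Omega\setminus E\subset C\times C$ for a closed null set $C\subset\R$. Here $\partial\Omega$ may have dimension two.
\end{itemize}
When $E=\emptyset$, the theorem says that $d_\Omega$ is the Euclidean distance. In that special case, countable unions of closed sets of finite length, and products as in c), are already covered by \cite[Theorem 1.3, Corollary 3.4 and Lemma 3.8]{KKR}, which in part rely on \cite[Theorem A]{HH}. The covering assumption is not necessary for the conclusion, see \cite[Proposition 3.5]{KKR}.

Both bounds in \eqref{eq:bdd} are asymptotically attained for every ratio $\H^1(E)/\diam(\Omega)>2$. Given $s>0$, remove from $(0,1)\times(0,s/n)$ vertical slits of length $(1-1/n)s/n$ at the abscissas $j/n^2$, $j=1,\dots,n$, attached alternately to the bottom and to the top. As $n\to\infty$ we have $\H^1(E)\to2+s$, $P(\Omega)\to2$ and $\diam(\Omega)\to1$. Points near the two short sides are at inner distance at least $(1-2/n)(1+s-s/n)\to1+s$. In \eqref{eq:unbdd} the coefficient $\frac12$ cannot be increased, as one sees from $\Omega=\R^2\setminus([-\eta,\eta]\times[-1,1])$ and the points $(\pm2\eta,0)$ as $\eta\to0$.

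Our second result gives a negative answer to the question of \cite{LPR}.

\begin{theorem}\label{thm:example}
Let $\psi\colon[0,\infty)\to[0,\infty)$ be concave and non-decreasing, with $\psi(0)=0$ and $\psi(t)/t\to0$ as $t\to\infty$. There is a totally disconnected compact set $K\subset B(0,2)$ containing the origin, with the following properties.
\begin{itemize}
\item[i)] $K$ is covered by countably many segments and a set of Hausdorff dimension zero. In particular, $K$ has $\sigma$-finite length.
\item[ii)] For $\Omega=\R^2\setminus K$ and every $x\in\Omega$, we have $d_\Omega(x,y)\to\infty$ as $\Omega\ni y\to0$.
\item[iii)] $V_1(K)<\infty$, and $\int_{e^\perp}\psi\big(\#(K\cap(w+\R e))\big)\,d\H^1(w)<\infty$ for every unit vector $e$. Here $\psi(\infty):=\sup\psi$.
\end{itemize}
\end{theorem}

For this domain $\partial\Omega=K$ and $E=\emptyset$, so the first inequality in \eqref{eq:LPR} fails, even up to a multiplicative constant. The second one fails for $B(0,2)\setminus K$, which has $\H^1(E)=4\pi$ and infinite inner diameter. Items i) and iii) also show that the hypothesis of Theorem \ref{thm:main} cannot be relaxed in any of three ways: the covering sets must be closed, one direction is not enough, and the number of intersection points cannot be replaced by a sublinear function of it.

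Theorem \ref{thm:main} also improves the accessibility result \cite[Theorem 1.2]{LPR}.

\begin{theorem}\label{thm:access}
Let $\Omega$ be a bounded domain as in Theorem \ref{thm:main}, and let $x\in\Omega$, $y\in\partial\Omega$ and $\eps>0$. Then $x$ is joined to $y$ by an injective Lipschitz curve in $\Omega\cup\{y\}$ of length at most $\H^1(E)-\frac12P(\Omega)+\eps$.
\end{theorem}

\begin{rem}
The proofs in \cite{KKR,LPR} enclose the boundary in loops of finite total length, and such loops are not available under our hypothesis. We use the Painlev\'e estimate of \cite{LPR} for one component at a time, and control the oscillation of Lipschitz functions at each component by a lattice estimate and a Baire category argument. The parity argument in the lattice estimate is the one used by Tim\'ar \cite{Timar} for the connectivity of boundaries in graphs. Charging a weight for each component that a curve meets is in the spirit of Schramm's transboundary length \cite{Schramm}. Collapsing intervals in the range of a function, as in Lemma \ref{lem:collapse}, is a familiar device; compare \cite[Section 4]{Nta}. The idea of iterating labyrinths goes back to the examples of \cite{HH}. The additional point in Theorem \ref{thm:example} is to confine them to squares of negligible total size.
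\end{rem}

Section \ref{sec:aux} contains the tools from plane topology and measure theory, together with the estimates for a single component. In Section \ref{sec:var} we prove the lattice estimate and construct the set of Theorem \ref{thm:example}. Theorems \ref{thm:main} and \ref{thm:access} are proved in Section \ref{sec:proof}.

\section{Auxiliary results}\label{sec:aux}

We write $B(X,\delta)$ for the open $\delta$-neighbourhood of a set $X$, and we do not distinguish between a curve and its image. The following standard facts will be used.
\begin{itemize}
\item A connected set $X$ satisfies $\diam(X)\le\H^1(X)$.
\item For Borel sets the integrands defining $V$ are Lebesgue measurable, $V$ is a Borel measure, and $V\le2\H^1$ \cite[2.10.10, 2.10.11]{Federer}. By Fubini's theorem, a closed set of finite variation has zero area.
\item The perimeter is subadditive, lower semicontinuous under local convergence in measure, and invariant under complementation and changes on null sets. It satisfies $P(X)\le\H^1(\partial X)$ \cite[Propositions 3.38 and 3.62]{AFP}.
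\item If a union of finitely many disjoint compact subsets of $\R^2$ separates two points, then one of these subsets does (Janiszewski's theorem, \cite[Section 1.1]{Pommerenke}).
\item A compact component of a locally compact Hausdorff space has a basis of compact open neighbourhoods (the \v{S}ura-Bura theorem, \cite[Chapter 13]{Remmert}).
\end{itemize}

In this section $\Omega\ne\R^2$ is a domain with $\H^1(E)<\infty$. If $F$ is a component of $\partial\Omega$ and $Q\in\Q$ contains $F$, then $\partial Q=F$ \cite[Fact 3.1]{HH}. So $Q\mapsto\partial Q$ is a bijection from $\Q$ onto the family of components of $\partial\Omega$. It follows that each $\partial Q$ is a continuum or a point, that
\begin{equation}\label{eq:lambda}
0\le\lambda(Q)\le\H^1(\partial Q),\qquad\sum_{Q\in\Q}\H^1(\partial Q)=\H^1(E),
\end{equation}
and that for every $t>0$ only finitely many $Q$ have $\diam(\partial Q)\ge t$. If $\partial Q$ is a point, then $Q=\partial Q$. For $X\subset\R^2$ we put
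\[
\Q(X):=\{Q\in\Q\,:\,\partial Q\cap X\ne\emptyset\}.
\]
If $X$ is connected and meets $\Omega$, then $\Q(X)$ is the family of all $Q$ that meet $X$. If $X$ is compact, then $\Q(B(X,\delta))$ decreases to $\Q(X)$ as $\delta\searrow0$. Hence
\begin{equation}\label{eq:limit}
\lim_{\delta\searrow0}\sum_{Q\in\Q(B(X,\delta))}c(Q)=\sum_{Q\in\Q(X)}c(Q)
\end{equation}
for every $c\colon\Q\to[0,\infty)$ such that the sum on the left is finite for some $\delta$.

We need the Painlev\'e length estimate for connected sets.

\begin{theorem}[{\cite[Theorem 3.3]{LPR}}]\label{thm:painleve}
Let $X\subset\R^2$ be compact and connected, let $U\supset X$ be open and let $\eps>0$. There is an open set $O$ with $X\subset O\subset U$ whose boundary consists of finitely many disjoint analytic Jordan curves, of total length at most $2\H^1(X)+\eps$.
\end{theorem}

For $X=\partial Q$, the curves that run inside $Q$ are of no use to us. Discarding them produces the perimeter term.

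\begin{proposition}\label{prop:loop}
Let $Q\in\Q$ and $\delta>0$, and let $Z\subset\Omega$ be finite and non-empty. There is an analytic Jordan curve $\sigma\subset B(\partial Q,\delta)\setminus Q$ that separates $Z$ from $Q$ and has $\ell(\sigma)\le2\lambda(Q)+\delta$.
\end{proposition}

\begin{proof}
Fix a compact connected set $C$ with $Z\subset C\subset\Omega$. Let $O_k$ be given by Theorem \ref{thm:painleve} for $X=\partial Q$, $U=B(\partial Q,1/k)$ and $\eps=1/k$. Each curve of $\partial O_k$ misses $\partial Q$, so it lies either in $Q$ or in $\R^2\setminus Q$. Since $\partial Q$ has zero area, $Q\setminus O_k\to Q$ in measure. Also $\partial(Q\setminus O_k)\subset\partial O_k\cap Q$. Therefore
\[
P(Q)\le\liminf_{k\to\infty}P(Q\setminus O_k)\le\liminf_{k\to\infty}\H^1(\partial O_k\cap Q).
\]
For large $k$ we thus have
\[
\H^1(\partial O_k\setminus Q)\le2\H^1(\partial Q)-P(Q)+\delta=2\lambda(Q)+\delta,
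\]
and in addition $\overline{O_k}\subset B(\partial Q,\delta)\setminus C$. The set $Q\cup O_k$ is open, its closure misses $C$, and its boundary is contained in $\partial O_k\setminus Q$. Hence $\partial O_k\setminus Q$ separates a point of $Q$ from a point of $C$. By Janiszewski's theorem one of its curves, $\sigma$, does so too. As $Q$ and $C$ are connected and disjoint from $\sigma$, they lie on different sides of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:detour}
Let $Q\in\Q$, $\delta>0$, $n\ge2$ and $z_1,\dots,z_n\in\Omega\cap B(\partial Q,\delta)$. For some $i\ne j$, the points $z_i$ and $z_j$ are joined by a curve in $B(\partial Q,\delta)\setminus Q$ of length at most $\frac2n\lambda(Q)+3\delta$.
\end{lemma}

\begin{proof}
Take $\sigma$ from Proposition \ref{prop:loop} with $Z=\{z_1,\dots,z_n\}$. Let $z_i^*$ be a point of $Q$ nearest to $z_i$. The segment $[z_i,z_i^*)$ is shorter than $\delta$, lies in $B(\partial Q,\delta)\setminus Q$, and meets $\sigma$ at some point $w_i$. For some $i\ne j$, the points $w_i$ and $w_j$ bound a possibly degenerate arc of $\sigma$ of length at most $\ell(\sigma)/n$. Join this arc to $[z_i,w_i]$ and $[w_j,z_j]$.
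\end{proof}

\begin{lemma}\label{lem:outer}
Let $\Omega$ be bounded, and let $Q_\infty$ be the unbounded element of $\Q$. For all $x,y\in\Omega$ and $\delta>0$ there is a curve from $x$ to $y$ in $\R^2\setminus Q_\infty$ of length at most $\lambda(Q_\infty)+\delta$. Moreover, $P(\Omega)\ge2\diam(\Omega)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:loop} to $Q_\infty$ and $Z=\{x,y\}$. The bounded component $D$ of $\R^2\setminus\sigma$ contains $x$ and $y$ and misses $Q_\infty$. Let $f$ map the unit disc conformally onto $D$, with $f(0)=x$ and $f(t)=y$ for some $t\in[0,1)$. Since $\sigma$ is analytic, $f$ extends analytically across the unit circle. The Fej\'er--Riesz inequality \cite[Theorem 3.13]{Duren}, applied to $f'$, reads
\[
\int_{-1}^1|f'(s)|\,ds\le\frac12\int_0^{2\pi}|f'(e^{i\theta})|\,d\theta=\frac12\ell(\sigma).
\]
So $f|_{[0,t]}$ is the required curve.

For the last claim, let $I$ be the orthogonal projection of $\Omega$ onto a line. It is an interval. Each perpendicular line through a point of $I$ meets $\Omega$ in a non-empty bounded open set, so $\chi_\Omega$ has variation at least $2$ along it. By slicing \cite[Theorem 3.103]{AFP}, $P(\Omega)\ge2\H^1(I)$. The supremum of $\H^1(I)$ over all directions is $\diam(\Omega)$.
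\end{proof}

The last lemma of this section is a variant of the classical removability of sets of $\sigma$-finite length for \emph{continuous} functions.

\begin{lemma}\label{lem:continuous}
Let $F\subset\R^2$ be a closed set covered by closed sets $F_1,F_2,\dots$, each of which has finite variation or $\sigma$-finite length. Let $G$ be open, and let $v\colon G\to\R$ be continuous in $G$ and locally $1$-Lipschitz in $G\setminus F$. Then $v$ is locally $1$-Lipschitz in $G$.
\end{lemma}

\begin{proof}
Let $X\subset F$ be the set of points of $G$ that have no neighbourhood on which $v$ is $1$-Lipschitz. It is closed in $G$. Suppose $X\ne\emptyset$. By Baire's theorem there are an open set $U\subset G$ and an index $j$ with $\emptyset\ne X\cap U\subset F_j$. Choose an $L$-bi-Lipschitz homeomorphism $\Phi$ such that almost every horizontal and almost every vertical line meets $\Phi(F_j)$ in a countable set. The identity will do if $F_j$ has $\sigma$-finite length.

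The function $w=v\circ\Phi^{-1}$ is continuous in $\Phi(U)$ and locally $L$-Lipschitz outside $\Phi(F_j)$. If a segment $J\subset\Phi(U)$ meets $\Phi(F_j)$ in a countable set, then $w(J)$ is an interval of length at most $L\,\ell(J)$. By continuity the same bound holds for all horizontal and vertical segments in $\Phi(U)$. So $w$ and $v$ are locally Lipschitz. Since $F_j$ has zero area, $|\nabla v|\le1$ almost everywhere in $U$. Thus $v$ is $1$-Lipschitz on every ball in $U$, which contradicts $X\cap U\ne\emptyset$.
\end{proof}

\section{Variation estimates}\label{sec:var}

The following estimate has poor constants, but it involves only horizontal and vertical lines, and it keeps the curve close to the obstacle.

\begin{proposition}\label{prop:lattice}
Let $A\subset\R^2$ be compact, and let $a,b$ lie in the same component of $\R^2\setminus A$. Let $\alpha\subset\R^2$ be a rectifiable curve from $a$ to $b$, and let $N\supset A\cup\alpha$ be open. For every $\eps>0$ there is a curve from $a$ to $b$ in $N\setminus A$ of length at most
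\[
2\ell(\alpha)+12\,V(A)+\eps.
\]
\end{proposition}

\begin{proof}
We may assume $V(A)<\infty$.
\step1 Fix a curve $\beta\subset\R^2\setminus A$ from $a$ to $b$. Choose $0<h<\eps/5$ with $B(\beta,3h)\cap A=\emptyset$ and $B(A\cup\alpha,3h)\subset N$. We have
\[
\int_0^h\sum_{k\in\Z}\#\big(A\cap(\R\times\{t+kh\})\big)\,dt=V_1(A),
\]
and likewise for vertical lines. So there is a square grid of mesh $h$ whose horizontal lines carry at most $V_1(A)/h$ points of $A$, and whose vertical lines carry at most $V_2(A)/h$. Call a closed edge of the grid \emph{blocked} if it meets $A$. There are at most $2V(A)/h$ blocked edges, and hence at most $4V(A)/h$ cells with a blocked side. All these cells lie in $N$.

For $z\in\R^2$ let $\hat z$ be the vertex obtained by rounding both coordinates down to the grid. If $|z-z'|\le h$, then $\hat z$ and $\hat z'$ are joined by at most two edges, which lie in $B(z,3h)$. Cutting $\alpha$ into pieces of length at most $h$, we get a walk from $\hat a$ to $\hat b$ in $N$ with at most $2\ell(\alpha)/h+2$ edges. Cutting $\beta$ into pieces of diameter at most $h$, we get a walk from $\hat a$ to $\hat b$ with no blocked edge.
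\step2 We add finite sets of edges modulo $2$. Let $\hat\alpha$ and $\hat\beta$ be the sums of the edges of the two walks. Every vertex has even degree in $\hat\alpha+\hat\beta$, so this set is the sum of the boundaries of finitely many distinct cells. Write it as $c_1+c_2$, where $c_1$ collects the cells that have a blocked side and $c_2$ the others. Then
\[
\zeta:=\hat\alpha+c_1=\hat\beta+c_2.
\]
The second expression shows that $\zeta$ has no blocked edge. The first then shows that $\zeta$ lies in $N$ and has at most $2\ell(\alpha)/h+2+3\cdot4V(A)/h$ edges. If $\hat a\ne\hat b$, these two are the only vertices of odd degree in $\zeta$, so $\zeta$ contains a path between them. If $\hat a=\hat b$, take the constant path. Adding the segments $[a,\hat a]$ and $[\hat b,b]$, we obtain a curve in $N\setminus A$ of length at most $2\ell(\alpha)+12V(A)+5h$.
\end{proof}

We now show that no such estimate survives if $V(A)<\infty$ is weakened as in Theorem \ref{thm:example}. The reason is that an arbitrarily small square has room for an arbitrarily long corridor.

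\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix $T\ge1$. In Steps 1--4 we build a set $K_T$ that cannot be crossed by a curve shorter than $T$.
\step1 \emph{Gates.} Let $\eta>0$ and $R=[-\eta,\eta]^2$. Let $m$ be the least odd integer with $(m-2)\eta\ge T$, so that $3\le m\le T/\eta+4$. Put $t_j=\eta(1-2j/m)$ for $j=0,\dots,m$, and
\[
M^-:=\big(\{-\eta\}\times[t_m,t_1]\big)\cup\big([-\eta,\eta]\times\{t_m\}\big)\cup\bigcup_{j\text{ odd},\ j<m}\big([-\eta,\eta/2]\times\{t_j\}\big).
\]
Let $M^+:=-M^-$ and $M:=M^-\cup M^+$. We call any translate of $(R,M)$ a \emph{gate} of size $\eta$. The sets $M^-$ and $M^+$ are disjoint, and each contains exactly one endpoint of each of the two midlines $[-\eta,\eta]\times\{0\}$ and $\{0\}\times[-\eta,\eta]$. The set $M$ consists of $m+1$ horizontal segments and of two vertical ones, the latter of total length at most $4\eta$.

The set $\partial R\setminus M$ consists of two \emph{doors}, $\{-\eta\}\times(t_1,t_0)$ and $\{\eta\}\times(t_m,t_{m-1})$, which miss the midlines. A curve in $R\setminus M$ from the first door to the second reaches the heights $t_1,\dots,t_{m-1}$ in this order. At these heights its abscissa is alternately greater than $\eta/2$ and less than $-\eta/2$. So its length is at least $(m-2)\eta\ge T$.
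\step2 \emph{Iteration.} A \emph{wall} is a finite union of non-degenerate closed horizontal and vertical segments. Near each of its points, with finitely many exceptions, a wall coincides with a line. We define walls $W_n$ and compact sets $N_n$ with $W_n\subset\inte N_n$, starting from
\[
W_0:=\partial\big([-1,1]^2\big),\qquad N_0:=\{z\,:\,3/4\le\|z\|_\infty\le5/4\}.
\]
Given $W_{n-1}$ and $N_{n-1}$, take a square grid of mesh $2^{-n}$, parallel to the axes, whose lines avoid the exceptional points of $W_{n-1}$. These lines meet $W_{n-1}$ in a finite number $k_n$ of points. Centre a gate $(R_{n,i},M_{n,i})$ of size $\eta_n\le2^{-n-2}$ at each of them. We take $\eta_n$ so small that the squares $R_{n,i}$, $1\le i\le k_n$, are disjoint and contained in $\inte N_{n-1}$, that $W_{n-1}$ coincides with a line in a neighbourhood of each of them, and that
\begin{equation}\label{eq:eta}
k_n\eta_n^{1/n}\le2^{-n},\qquad k_n\eta_n\,\psi(T/\eta_n+7)\le2^{-n}.
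\end{equation}
This is possible because $k_n$ does not depend on $\eta_n$ and $\psi(t)/t\to0$. Set
\[
W^*_n:=W_{n-1}\setminus\bigcup_i\inte R_{n,i},\qquad W_n:=W_n^*\cup\bigcup_iM_{n,i}.
\]

The compact set $W_n^*$ misses the grid lines, and each half $M^\pm_{n,i}$ meets it in exactly one point. For each cell of the grid, take the part of $W_n^*$ in that cell together with the halves attached to it. This splits $W_n$ into finitely many disjoint compact sets of diameter at most $\sqrt2(2^{-n}+4\eta_n)$. Hence for a small $\rho_n\in(0,\eta_n]$ the set
\[
N_n:=\{z\,:\,\dist(z,W_n)\le\rho_n\}
\]
lies in $N_{n-1}$, and its components have diameter at most $2^{2-n}$. So $K_T:=\bigcap_nN_n$ is compact and totally disconnected.
\step3 \emph{Crossing is expensive.} We claim that
\begin{equation}\label{eq:cross}
\ell(\gamma)\ge T\quad\text{if $\gamma\subset\R^2\setminus K_T$ joins $a$ to $b$, where $\|a\|_\infty<3/4$ and $\|b\|_\infty>5/4$.}
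\end{equation}
Suppose $\ell(\gamma)<T$. By compactness $\gamma$ misses some $N_n$, and therefore $W_n$. If $n\ge1$, consider the maximal open parameter intervals on which $\gamma$ is in the interior of some $R_{n,i}$. The endpoints $a,b$ lie outside these squares, so each such excursion starts and ends in a door. By Step 1 it starts and ends in the same door. Replace every excursion by the segment between its endpoints. The new curve is not longer than $\gamma$. It misses $W_{n-1}$, because it misses $W_n^*$ and the open squares. After $n$ repetitions we have a curve from $a$ to $b$ that misses $W_0$, which is impossible.
\step4 \emph{The size of $K_T$.} Let $Y$ be the set of points that belong to infinitely many of the squares $2R_{n,i}$, concentric with $R_{n,i}$ and twice as large. By \eqref{eq:eta}, $\sum_nk_n\eta_n^s<\infty$ for every $s>0$. So $Y$ has dimension zero.

Let $z\in K_T\setminus Y$. For all large $n$ we have $\dist(z,R_{n,i})>\eta_n\ge\dist(z,W_n)$ for every $i$, so a point of $W_n$ nearest to $z$ belongs to $W_{n-1}$. Thus $\dist(z,W_n)$ is eventually non-decreasing. It also tends to zero, so it eventually vanishes. This proves
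\begin{equation}\label{eq:cover}
K_T\subset Y\cup W_0\cup\bigcup_{n,i}M_{n,i}.
\end{equation}
In any given direction, almost every line misses $Y$ and contains none of the segments in \eqref{eq:cover}. Only vertical segments contribute to $V_1$, so
\begin{equation}\label{eq:V1}
V_1(K_T)\le4+\sum_n4k_n\eta_n\le8.
\end{equation}
Next, the lines of direction $e$ that meet $R_{n,i}$ have measure at most $3\eta_n$, and almost all of them meet $M_{n,i}$ in at most $T/\eta_n+7$ points. As $\psi$ is subadditive, \eqref{eq:eta} gives
\begin{equation}\label{eq:psi}
\int_{e^\perp}\psi\big(\#(K_T\cap(w+\R e))\big)\,d\H^1(w)\le3\psi(2)+\sum_n3k_n\eta_n\psi(T/\eta_n+7)\le3\psi(2)+3.
\end{equation}
\step5 \emph{Conclusion.} Define
\[
K:=\{0\}\cup\bigcup_{k\ge0}2^{-k}K_{4^k}.
\]
The sets $2^{-k}N_0$ are disjoint and shrink to the origin. So $K$ is compact and totally disconnected, and in particular $\Omega=\R^2\setminus K$ and $B(0,2)\setminus K$ are domains. Item i) follows from \eqref{eq:cover}. Item iii) follows by scaling and summing \eqref{eq:V1} and \eqref{eq:psi}, whose right-hand sides do not depend on $T$. Finally, \eqref{eq:cross} gives $d_\Omega(x,y)\ge2^k$ whenever $\|x\|_\infty>\frac54\,2^{-k}$ and $\|y\|_\infty<\frac34\,2^{-k}$. This proves ii).
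\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\Omega$ be as in Theorem \ref{thm:main}. We may assume $\Omega\ne\R^2$. The set $E$ is a countable union of compact sets of finite length. So the whole of $\partial\Omega$ is covered by countably many closed sets of finite variation, and in particular it has zero area.

Fix a bounded, locally $1$-Lipschitz function $u\colon\Omega\to\R$. For $Q\in\Q$ define
\[
u^-(Q):=\lim_{\delta\searrow0}\ \inf_{\Omega\cap B(\partial Q,\delta)}u,\qquad
u^+(Q):=\lim_{\delta\searrow0}\ \sup_{\Omega\cap B(\partial Q,\delta)}u,
\]
and let $\omega(Q):=u^+(Q)-u^-(Q)<\infty$ be the oscillation of $u$ at $Q$. Our goal is the inequality $\omega\le\lambda$. We first show that $u$ can change across the boundary only through these oscillations.

\begin{lemma}\label{lem:collapse}
Let $G\subset\R^2$ be open, and let $\gamma\subset G$ be a rectifiable curve with endpoints $a,b\in\Omega$. Then
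\[
|u(a)-u(b)|\le\ell(\gamma)+\sum_{Q\in\Q(G)}\omega(Q).
\]
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and that the sum is finite. Let $J$ be the union of the intervals $[u^-(Q),u^+(Q)]$ with $Q\in\Q(G)$ and $\omega(Q)>0$. There are only countably many of them, so $J$ is a Borel set whose measure $|J|$ does not exceed the sum. The function
\[
\varphi(t):=\int_0^t\chi_{\R\setminus J}(s)\,ds
\]
is $1$-Lipschitz, and it is constant on $[u^-(Q),u^+(Q)]$ for every $Q\in\Q(G)$. Define $v\colon G\to\R$ by $v=\varphi\circ u$ on $G\cap\Omega$, and $v=\varphi(u^-(Q))$ on $G\cap Q$ for $Q\in\Q(G)$. This function is locally $1$-Lipschitz in $G\cap\Omega$ and locally constant in $G\setminus\overline\Omega$.

We check that $v$ is continuous at each $p\in G\cap\partial\Omega$. Say $p\in\partial Q$. As $z\to p$ within $\Omega$, the distance from $u(z)$ to $[u^-(Q),u^+(Q)]$ tends to zero, so
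\begin{equation}\label{eq:within}
v(z)\to v(p)\quad\text{as }\Omega\ni z\to p.
\end{equation}
Given $\eps>0$, take a ball $B=B(p,r)\subset G$ with $|v-v(p)|\le\eps$ on $B\cap\Omega$. If $z\in B\cap Q'$ with $Q'\in\Q$, then $[z,p]$ contains a point $z'\in\partial Q'$, and $v(z)=v(z')$. By \eqref{eq:within} at $z'$, this value is a limit of values of $v$ on $B\cap\Omega$. Hence $|v-v(p)|\le\eps$ on all of $B$.

By Lemma \ref{lem:continuous}, $v$ is locally $1$-Lipschitz in $G$. Therefore
\[
|u(a)-u(b)|\le|v(a)-v(b)|+|J|\le\ell(\gamma)+|J|.\qedhere
\]
\end{proof}

Next we show that any summable bound on the oscillations improves itself to the sharp one.

\begin{lemma}\label{lem:improve}
Let $Q\in\Q$. If $\sum_{Q'\in\Q(G)}\omega(Q')<\infty$ for some open set $G\supset\partial Q$, then $\omega(Q)\le\lambda(Q)$.
\end{lemma}

\begin{proof}
Let $a,b\in\Omega\cap B(\partial Q,\delta)$. By Lemma \ref{lem:detour} with $n=2$, they are joined in the open set $B(\partial Q,\delta)\setminus Q$ by a curve of length at most $\lambda(Q)+3\delta$. Lemma \ref{lem:collapse} yields
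\[
|u(a)-u(b)|\le\lambda(Q)+3\delta+\sum_{Q'\in\Q(B(\partial Q,\delta))\setminus\{Q\}}\omega(Q').
\]
Since $\Q(\partial Q)=\{Q\}$, the last sum tends to zero with $\delta$ by \eqref{eq:limit}.
\end{proof}

\begin{proposition}\label{prop:osc}
We have $\omega(Q)\le\lambda(Q)$ for every $Q\in\Q$.
\end{proposition}

\begin{proof}
Suppose that $\B:=\{Q\in\Q:\omega(Q)>\lambda(Q)\}$ is non-empty.
\step1 Let $S$ be the set of points $z$ such that every neighbourhood of $z$ meets $\partial Q$ for infinitely many $Q\in\B$. This is a closed subset of $\partial\Omega$. We claim that
\begin{equation}\label{eq:meets}
\partial Q\cap S\ne\emptyset\quad\text{for every }Q\in\B.
\end{equation}
Otherwise, by compactness, $\partial Q$ has an open neighbourhood $G$ for which $\Q(G)\cap\B$ is finite. By \eqref{eq:lambda}, the sum of $\omega$ over $\Q\setminus\B$ is at most $\H^1(E)$. So Lemma \ref{lem:improve} applies and gives $Q\notin\B$, a contradiction.

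In particular $S\ne\emptyset$. By the definition of $S$, the set
\[
A:=S\cup\bigcup_{Q\in\B}\partial Q\subset\partial\Omega
\]
is closed. By \eqref{eq:meets}, the one-point members of $\B$ lie in $S$, so $A\subset S\cup E$.
\step2 By Baire's theorem there is a ball $B=B(z,2r)$, centred at a point $z\in S$, such that $S\cap B$ is contained in a closed set $F$ of finite variation. Let $\Phi$ be an $L$-bi-Lipschitz homeomorphism with $V(\Phi(F))<\infty$. Define a Borel measure by
\[
\mu(X):=V\big(\Phi(X\cap A)\big)+\H^1(X\cap E).
\]
Since $A\cap B\subset F\cup E$ and $V\le2\H^1$, we have
\begin{equation}\label{eq:mu}
\mu(B)<\infty,\qquad\mu(\partial Q)\le3L\,\H^1(\partial Q)\quad\text{for every }Q\in\Q.
\end{equation}
\step3 We claim that
\begin{equation}\label{eq:rough}
\omega(Q)\le38L^2\,\H^1(\partial Q)\quad\text{whenever }\partial Q\subset B.
\end{equation}
Fix such a $Q$ and $\eps>0$. By \eqref{eq:mu} and the \v{S}ura-Bura theorem, there is an open set $N$ with
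\[
\partial Q\subset N\subset B,\qquad\mu(N)\le3L\,\H^1(\partial Q)+\eps,\qquad N\cap\partial\Omega\text{ compact}.
\]
Then $A\cap N$ is compact, and every component of $\partial\Omega$ that meets $N$ is contained in $N$.

Let $\delta$ be so small that $B(\partial Q,\delta)\subset N$, and let $a,b\in\Omega\cap B(\partial Q,\delta)$. Lemma \ref{lem:detour} provides a curve $\alpha\subset N$ from $a$ to $b$ with $\ell(\alpha)\le\H^1(\partial Q)+3\delta$. The points $a$ and $b$ are in the same component of $\R^2\setminus(A\cap N)$, because $\Omega$ is connected. Apply Proposition \ref{prop:lattice} to $\Phi(A\cap N)$, $\Phi(\alpha)$ and $\Phi(N)$, and map the resulting curve back. This gives a curve $\gamma\subset N\setminus A$ from $a$ to $b$ with
\[
\ell(\gamma)\le2L^2\ell(\alpha)+12L\,V\big(\Phi(A\cap N)\big)+L\eps.
\]
No member of $\Q(N\setminus A)$ belongs to $\B$, and all of them have their boundary in $N$. So the sum of $\omega$ over $\Q(N\setminus A)$ is at most $\H^1(E\cap N)$. Lemma \ref{lem:collapse} with $G=N\setminus A$ now gives
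\[
|u(a)-u(b)|\le2L^2\big(\H^1(\partial Q)+3\delta\big)+12L\,\mu(N)+L\eps.
\]
Take the supremum over $a$ and $b$, let $\delta\to0$, and then let $\eps\to0$. This proves \eqref{eq:rough}.
\step4 Only finitely many components of $\partial\Omega$ have diameter at least $r/2$. Since $z\in S$, it follows that some $Q_0\in\B$ has $\partial Q_0\subset B(z,r)$. It also follows that all but finitely many $Q\in\Q(B(z,r))$ have $\partial Q\subset B$. By \eqref{eq:rough} and \eqref{eq:lambda}, the sum of $\omega$ over $\Q(B(z,r))$ is finite. Lemma \ref{lem:improve} gives $\omega(Q_0)\le\lambda(Q_0)$, which contradicts $Q_0\in\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $x,y\in\Omega$, take $u:=\min\{d_\Omega(x,\cdot),d_\Omega(x,y)\}$. This function is bounded and locally $1$-Lipschitz. By Lemma \ref{lem:collapse} and Proposition \ref{prop:osc}, for every $\delta>0$
\[
d_\Omega(x,y)=|u(x)-u(y)|\le\ell(\gamma)+\sum_{Q\in\Q(B(\gamma,\delta))}\lambda(Q).
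\]
Letting $\delta\to0$ and using \eqref{eq:limit}, we obtain \eqref{eq:local}.

Up to a subset of the null set $\partial\Omega$, the complement of $\Omega$ is the union of the countably many non-degenerate members of $\Q$. By subadditivity and lower semicontinuity of the perimeter, $P(\Omega)\le\sum_QP(Q)\le\H^1(E)$. Consequently
\begin{equation}\label{eq:total}
\sum_{Q\in\Q}\lambda(Q)\le\H^1(E)-\tfrac12P(\Omega).
\end{equation}
Now \eqref{eq:unbdd} follows from \eqref{eq:local} with $\gamma=[x,y]$. If $\Omega$ is bounded, we use instead the curve of Lemma \ref{lem:outer}. It misses $Q_\infty$, so
\[
d_\Omega(x,y)\le\lambda(Q_\infty)+\delta+\sum_{Q\ne Q_\infty}\lambda(Q)\quad\text{for every }\delta>0.
\]
Together with \eqref{eq:total} and the last claim of Lemma \ref{lem:outer}, this proves \eqref{eq:bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:access}]
Let $Q\in\Q$ contain $y$, and take points $y_k\in\Omega$ with $y_k\to y$. By Lemma \ref{lem:detour} and \eqref{eq:local}, among any $n\ge2$ points of $\Omega\cap B(\partial Q,\delta)$ there are two at inner distance at most
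\begin{equation}\label{eq:pair}
\frac2n\lambda(Q)+3\delta+\sum_{Q'\in\Q(B(\partial Q,\delta))\setminus\{Q\}}\lambda(Q').
\end{equation}
This quantity tends to zero as $n\to\infty$ and $\delta\to0$. So no subsequence of $(y_k)$ has its mutual inner distances bounded away from zero. Hence $\{y_k\}$ is totally bounded for $d_\Omega$, and after passing to a subsequence we have $\sum_kd_\Omega(y_k,y_{k+1})<\eps/2$.

Join $x$ to $y_1$, and each $y_k$ to $y_{k+1}$, by almost shortest curves in $\Omega$. By \eqref{eq:bdd} we get a curve $\Gamma\subset\Omega\cup\{y\}$ from $x$ to $y$ of length at most $\H^1(E)-\frac12P(\Omega)+\eps$. By the Arzel\`a--Ascoli theorem there is a shortest curve from $x$ to $y$ inside the compact set $\Gamma$. Parametrized with constant speed, it is Lipschitz and injective.
\end{proof}

\begin{rem}
The proof identifies exactly what is missing for boundaries of $\sigma$-finite length. Let $\partial\Omega$ have $\sigma$-finite length and $\H^1(E)<\infty$, and let $\omega_\Omega(Q)$ be the limit as $\delta\to0$ of the $d_\Omega$-diameter of $\Omega\cap B(\partial Q,\delta)$. Then \eqref{eq:local} holds for all $x$, $y$ and $\gamma$ if and only if $\sum_Q\omega_\Omega(Q)<\infty$. Indeed, \eqref{eq:local} implies $\omega_\Omega\le\lambda$, by \eqref{eq:pair} with $n=2$. Conversely, Lemmas \ref{lem:collapse} and \ref{lem:improve} use the covering assumption only through Lemma \ref{lem:continuous}, which allows $\sigma$-finite length. Since $\omega\le\omega_\Omega$, summability of $\omega_\Omega$ lets Lemma \ref{lem:improve} take the place of Proposition \ref{prop:osc}, and all the conclusions of Theorem \ref{thm:main} follow.
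\end{rem}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Duren}
P.~L.~Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{Federer}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{HH}
H.~Hakobyan and D.~A.~Herron, \emph{Euclidean quasiconvexity}, Ann. Acad. Sci. Fenn. Math. \textbf{33} (2008), 205--230.

\bibitem{KKR}
S.~Kalmykov, L.~V.~Kovalev and T.~Rajala, \emph{Removable sets for intrinsic metric and for holomorphic functions}, J. Anal. Math. \textbf{139} (2019), 751--772. Numbering as in arXiv:1707.07363.

\bibitem{LPR}
D.~Lu\v{c}i\'c, E.~Pasqualetto and T.~Rajala, \emph{Sharp estimate on the inner distance in planar domains}, Ark. Mat. \textbf{58} (2020), 133--159. Numbering as in arXiv:1905.07988.

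\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Nta}
D.~Ntalampekos, \emph{CNED sets and Sobolev removability}, preprint, arXiv:2612.05424.

\bibitem{Pommerenke}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Remmert}
R.~Remmert, \emph{Classical topics in complex function theory}, Springer, 1998.

\bibitem{Schramm}
O.~Schramm, \emph{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem{Timar}
\'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141} (2013), 475--480.

\end{thebibliography}

\end{document}
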